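\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Omnithermal approximation in almost linear time\\ on graphs of subexponential expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition function of a Gibbs distribution on $n$ sites is usually estimated by sampling along a cooling schedule, which takes time of order $n^2/\epsilon^2$ for relative error $\epsilon$. Here a deterministic method is given that takes time $O(n(n/\epsilon)^\eta)$ for any fixed $\eta>0$, and whose output is valid along the whole schedule at once. It requires that the partition function have no complex zeros near the schedule, and that the underlying graph have bounded degree and subexponential expansion. This covers planar graphs, graphs excluding a fixed minor, graphs with strongly sublinear separators, and graphs of subexponential growth. The main tool is a structure theorem: such a graph can be sliced into levels, each of which grows subexponentially once the levels above it are removed. On graphs with shallow clique minors of exponential size, the same running time would let cliques of every fixed size be detected in one fixed polynomial time. Applications include the Ising, hard-core, monomer-dimer and coloring models.
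\end{abstract}

\section{Introduction}

Many of the high dimensional sums in statistical physics and spatial statistics are expectations of a product of local factors. Let $X=(X_1,X_2,\ldots)$ be a finite list of independent random variables, each taking at most $q$ values. Let each factor $\psi_i(X;z)$ depend on a few of these variables and on a parameter $z$, with $\psi_i(X;0)=1$. The goal is to approximate
\begin{equation}\label{EQN:initial}
Z(z)=\mathrm{E}\Big[\prod_i\psi_i(X;z)\Big].
\end{equation}
The {\em incidence graph} joins each factor to the variables that it reads. It has $n$ vertices, and its degrees are at most a constant $\Delta\ge2$.

The Tootsie Pop Algorithm of Huber and Schott~\cite{hs} estimates partition functions from random samples. It gives what they call an {\em omnithermal} approximation, meaning one that holds for all values of the parameter together. When $\ln Z$ is of order $n$ it uses order $n^2/\epsilon^2$ samples, each of size $n$, and their paper closes with the problem of lowering this cost. The result here is that, on a wide range of graphs, an omnithermal approximation costs little more than writing down one sample.

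Two conditions are used. The first rules out a phase transition.
\begin{description}
\item[(Z)] For constants $\bar\beta,\delta>0$ and $M\ge1$, on the set of complex $z$ at distance less than $\delta$ from $[0,\bar\beta]$, every factor is analytic with $|\psi_i|\le M$, and $Z(z)\ne0$.
\end{description}
The second concerns the graph. A {\em depth $r$ minor} is a simple graph obtained by contracting disjoint connected subgraphs of radius at most $r$, and deleting vertices and edges. For a class $\cG$ of graphs, let $\nabla_r\ge1$ be a bound on the ratio of edges to vertices in all depth $r$ minors of its members~\cite{sparsity}.
\begin{description}
\item[(E)] The graph lies in a fixed class $\cG$ of maximum degree $\Delta$ that has {\em subexponential expansion}, that is, $\ln(\nabla_r)/r\to0$.
\end{description}
Bounded degree alone gives $\nabla_r\le\Delta^{r+1}$, so (E) asks only that this trivial bound not be of the right exponential order. It holds with $\nabla_r$ constant for planar graphs and for graphs excluding any fixed minor. It holds with $\nabla_r$ polynomial when every subgraph on $N$ vertices has a balanced separator of size $O(N^{1-c})$, $c>0$~\cite{dn}. It also holds when balls have subexponential size.

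For any fixed $\eta>0$, the method of this paper does the following, deterministically.
\begin{itemize}
\item Under (Z) and (E), find in time $O(n(n/\epsilon)^\eta)$ a polynomial that is within $\epsilon$ of $\ln Z(\beta)$ for every $\beta\in[0,\bar\beta]$ (Theorem~\ref{THM:main}).
\item Under (E) alone, find the first $k\ge\log_2n$ Taylor coefficients of $Z$ exactly in time $O(n2^{\eta k})$ (Theorem~\ref{THM:coef}).
\item Under (E) alone, build a sequence of nested vertex sets in which the top level of each set grows at an arbitrarily small exponential rate (Theorem~\ref{THM:levels}).
\end{itemize}
Theorem~\ref{THM:hard} gives evidence that a condition close to (E) is necessary.

\paragraph{Previous work}
Better cooling schedules and estimators~\cite{svv,huber,kolmogorov} reduced the number of samples to $n/\epsilon^2$ up to logarithmic factors. Lower bounds of Kolmogorov~\cite{kolmogorov} and of Guo, Liu, Yang, Yin and Zhang~\cite{glyyz} show that methods which see only the energies of samples can go no further. So their total time is at least quadratic.

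Anand, Feng, Freifeld, Guo and Wang~\cite{affgw} broke the quadratic barrier. Under strong spatial mixing they obtained time $\tilde O((n/\epsilon)^{2-c})$, for some $c>0$, on planar graphs of quadratic growth. They obtained a subpolynomial saving on graphs of polynomial growth, and asked for faster algorithms under polynomial or subexponential growth. Chen, Chen, Liu and Zhang~\cite{cclz} reached $\tilde O((n/\epsilon)^{2-c})$ on all bounded degree graphs for several models, including the hard-core model at activity below $1/(\Delta-1)$. These algorithms are randomized.

The deterministic methods of Weitz~\cite{weitz}, Barvinok~\cite{barvinok}, and Patel and Regts~\cite{pr} take time $(n/\epsilon)^{O(1)}$, with an exponent that grows near a phase transition. Barvinok showed that under (Z) the first $k=O(\ln(n/\epsilon))$ Taylor coefficients determine a good approximation, and that step is used here without change. Patel and Regts found the coefficients in time $2^{O(k)}n^{O(1)}$. The new work is in replacing this by $2^{o(k)}n$.

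Subexponential counting is known in narrower settings. Zbarsky~\cite{zbarsky} counted self-avoiding walks on $\mathbf Z^d$ by choosing, as in Baker's layering method~\cite{baker}, a family of hyperplanes that the walk seldom crosses. That idea is the starting point of Section~\ref{SEC:running}. It relies on the small size of balls in a lattice, while a planar graph can have balls of exponential size. Nederlof~\cite{nederlof} counted patterns such as independent sets of size $k$ in planar graphs in time $2^{\tilde O(\sqrt k)}n^{O(1)}$. With $k$ of order $\ln n$, the factor $n^{O(1)}$ is the very thing that must be removed.

\paragraph{The Overflow Algorithm}
The coefficients of $\ln Z$ are sums over connected clusters of at most $k$ edges. A dynamic program can compute them quickly if each of its states, a record of where a cluster crosses a cut, can be described in $o(k)$ bits. In a graph of exponential growth, naming a vertex at distance $r$ costs order $r$ bits, which is too many.

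The {\em Overflow Algorithm} removes this obstacle. Every vertex announces itself to the vertices near it. A vertex that hears too many announcements overflows and moves up a level, where it blocks further announcements from the old level. Many overflows would produce a dense shallow minor, so the process ends quickly. Afterwards a vertex on the top level can be named in $\alpha r+O(1)$ bits, for $\alpha$ as small as desired.

The searches resemble pruned landmark labeling~\cite{aiy}. Charging the added vertices to a dense minor is in the spirit of the closure lemma of Drange et al.~\cite{drange}, and random sampling has been used before to extract a minor from overlapping sets~\cite{hq}.

\subsection{Organization}
Section~\ref{SEC:overflow} presents the Overflow Algorithm, and Section~\ref{SEC:applications} lists models to which the results apply. Section~\ref{SEC:balanced} builds a well-balanced family of cuts. Section~\ref{SEC:running} combines the levels and the cuts to compute coefficients in two phases. Section~\ref{SEC:omnithermal} turns the coefficients into an omnithermal approximation and proves the hardness result. Section~\ref{SEC:conclusions} lists what remains open.

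Throughout, $\cG$ satisfies (E), and constants may depend on $\cG$ and on all parameters called fixed. Time counts arithmetic operations; bit costs are discussed after Theorem~\ref{THM:main}.

\section{The Overflow Algorithm}\label{SEC:overflow}

The algorithm works with four objects.
\begin{enumerate}
\item A graph $G=(V,E)$ in $\cG$ with $n$ vertices, and a search depth $K$.
\item An {\em allowance} $h(r)=C2^{\alpha r}$.
\item A {\em level} $\ell(v)$ for each vertex, which starts at $0$ and never decreases. Write $U_j=\{v:\ell(v)\le j\}$ and $A_j=\{v:\ell(v)\ge j\}$.
\item For each vertex $v$ and each $j\ge0$, a {\em $j$th list} of pairs $(b,d)$, which starts empty and never loses an entry. A list is {\em legal} if for every $r\le K$ at most $h(r)$ of its pairs have $d\le r$.
\end{enumerate}
It proceeds as follows.
\begin{enumerate}
\item Pick a vertex $b$ that has not yet started a search at its current level $j=\ell(b)$. If there is none, stop and output $\ell$.
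\item Run a breadth first search from $b$ to depth $K$, ignoring vertices of level above $j$. When the search first reaches a vertex $v$, at depth $d\ge0$, offer $(b,d)$ to the $j$th list of $v$.
\item If the list would remain legal, add the pair and continue the search from $v$. Otherwise $v$ {\em overflows at level $j$}: set $\ell(v)=j+1$ and do not continue from $v$.
\item After the search, while some edge $uv$ has $\ell(u)<\ell(v)-1$, set $\ell(u)=\ell(v)-1$. Return to step 1.
\end{enumerate}

\begin{thm}\label{THM:levels}
For every $\alpha>0$ there is a constant $C$, independent of $n$ and $K$, for which the algorithm stops in time $n2^{\alpha K}(K+\ln n)^{O(1)}$ with the following true.
\begin{enumerate}
\item[(a)] All levels are at most $\log_2n$, and the levels of adjacent vertices differ by at most $1$.
\item[(b)] For every $j$ and every $r\le K$, each ball of radius $r$ in the induced graph $G[U_j]$ contains at most $h(r)$ vertices of level $j$.
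\end{enumerate}
\end{thm}

\begin{proof}
Set $m=m(r)=\lceil\alpha^{-1}\log_2(32r\nabla_r)\rceil$. By (E), $m=o(r)$. So there is $r_0\ge1$ such that for all $r\ge r_0$,
\begin{equation}\label{EQN:m}
m\le r\qquad\text{and}\qquad\Delta^{2m+1}2^{\alpha m}\le2^{\alpha r/2}.
\end{equation}
Take $C\ge\Delta^{r_0+1}$. Since a ball of radius $r$ has at most $\Delta^{r+1}$ vertices, no allowance with $r<r_0$ is ever exceeded.

Consider the state at any visit to step 1. Fix $j$ and $r\ge r_0$, and let $O_{j,r}$ be the set of vertices that have overflowed at level $j$ by exceeding $h(r)$. The main task is to show that
\begin{equation}\label{EQN:few}
\#O_{j,r}\le C^{-1}2^{-\alpha r/2}\,\#A_j.
\end{equation}

Let $N$ be a maximal subset of $O_{j,r}$ with pairwise distances in $G$ greater than $2m$. Then $\#O_{j,r}\le\Delta^{2m+1}\#N$, and the balls $B_x$ of radius $m$ about the points $x\in N$ are disjoint. For $b\in A_j$, let $T_b$ be the set of vertices whose $j$th list contains a pair $(b,d)$ with $d\le r-m$. Lists are legal and never lose entries, so each vertex lies in at most $h(r-m)$ of the sets $T_b$.

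Each $x\in N$ was offered pairs $(b,d)$ with $d\le r$ by more than $h(r)$ distinct vertices $b\in A_j$. By (\ref{EQN:m}), $\#B_x\le h(r)/2$, so at least $h(r)/2$ of these $b$ lie outside $B_x$. Call such $(x,b)$ a {\em link}. The search from $b$ gives a path $x=x_0,x_1,\ldots,x_d=b$ in which $x_i$ accepted $(b,d-i)$ for each $i\ge1$. The {\em tail} of the link is the part of this path after its last vertex in $B_x$. A tail has at most $r$ vertices, starts next to $B_x$, and ends at $b$. It lies in $T_b$, because $x_0,\ldots,x_m\in B_x$.

Independently select each $x\in N$ with probability $p_1=1/(4r)$, and each $b\in A_j$ with probability $p_2=1/(4rh(r-m))$. (A vertex in both sets gets two independent trials.) A link $(x,b)$ {\em survives} if $x$ and $b$ are selected, and its tail meets no selected ball and no selected $T_{b'}$ with $b'\ne b$. The tail meets at most $r$ balls, none of which is $B_x$, and at most $rh(r-m)$ of the sets $T_{b'}$. So the link survives with probability at least $p_1p_2/2$.

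Contract each selected ball, and for each $b$ contract the union of the tails of its surviving links. These sets are disjoint, connected, and of radius at most $r$. Each surviving link is a different edge of the resulting minor. Taking expectations in the definition of $\nabla_r$ gives
\[
\#N\cdot\frac{h(r)}2\cdot\frac{p_1p_2}2\le\nabla_r\,(p_1\#N+p_2\#A_j).
\]
The choice of $m$ makes $h(r)p_2/4=2^{\alpha m}/(16r)\ge2\nabla_r$. Hence $\#N\le(p_2/p_1)\#A_j=\#A_j/h(r-m)$. Together with (\ref{EQN:m}), this proves (\ref{EQN:few}).

Let $\gamma=1/(4(\Delta+1))$. Summing (\ref{EQN:few}) over $r$ shows that, for $C$ large, at most $\gamma\#A_j$ vertices have overflowed at level $j$. Any other vertex of $A_{j+1}$ is in $A_{j+2}$ or adjacent to it. Therefore
\[
\#A_{j+1}\le\gamma\#A_j+(\Delta+1)\#A_{j+2}.
\]
Only finitely many of the $A_j$ are nonempty, so downward induction on $j$ gives $\#A_{j+1}\le2\gamma\#A_j\le\#A_j/2$. Thus levels never exceed $\log_2n$, the algorithm stops, and step 4 gives the rest of (a). Every offer produces an entry or an overflow, and there are at most $n(1+\log_2n)(h(K)+1)$ of these. That gives the running time.

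For (b), suppose that at the end a path of length at most $r$ in $G[U_j]$ joins $v$ to a vertex $b$ of level $j$. No vertex of this path ever had level above $j$, so none of them refused an offer at level $j$. Hence the search from $b$ at level $j$ placed a pair $(b,d)$ with $d\le r$ in the $j$th list of $v$. That list is legal.
\end{proof}

\subsection{Bands of levels}

Part (b) extends to several levels, at the price of a constant factor per level.

\begin{lem}\label{LEM:band}
Let $C_1=1+C+\Delta C/(2^\alpha-1)$. For $i\ge1$ and $r\le K$, each ball of radius $r$ in $G[U_j]$ contains at most $C_1^i4^{\alpha r}$ vertices of $U_j\setminus U_{j-i}$.
\end{lem}

\begin{proof}
Let $g_i(r)$ be the largest such count, so $g_1(r)\le h(r)$. Take a vertex $b$ of level exactly $j-i$ in the ball, and a shortest path to it from the center. At most $h(r)$ choices of $b$ have this path inside $U_{j-i}$. For any other $b$, let the last vertex of level above $j-i$ be at position $a<r$ on the path. There are at most $g_i(a)$ choices for that vertex, $\Delta$ for the next one, and then $h(r-a)$ for $b$. So
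\[
g_{i+1}(r)\le g_i(r)+h(r)+\Delta\sum_{a<r}g_i(a)h(r-a),
\]
and the bound follows by induction on $i$.
\end{proof}

Let $E_j$ denote the set of edges between levels $j$ and $j+1$. These sets are disjoint, and by part (a) $E_j$ is exactly the set of edges leaving $U_j$.

\section{Applications}\label{SEC:applications}

In each example $G\in\cG$ has maximum degree at most $\Delta$, with $\Delta\ge3$. The incidence graph is $G$ with every edge subdivided once. Subdividing increases $\nabla_r$ by at most $2$, so (E) holds. Once (Z) is checked, Theorem~\ref{THM:main} gives an omnithermal approximation in time $O(n(n/\epsilon)^\eta)$.

\subsection{The Ising model}
Let the $X_v$ be uniform signs, and for each edge $uv$ let $\psi_{uv}=\exp(zX_uX_v)$. Then $Z$ is the normalized partition function at inverse temperature $z$. Liu, Sinclair and Srivastava~\cite{lssfisher} proved that for $(\Delta-1)\tanh\bar\beta<1$ there is a complex neighborhood of $[0,\bar\beta]$ in which $Z\ne0$ for every graph of maximum degree $\Delta$. This is (Z).

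With a nonzero external field, the ferromagnet can be handled at every fixed temperature. Fix $\theta\in(0,1]$. Give each edge a Bernoulli variable $X_e$ of mean $\theta^2$, and let $\psi_v=1+z\prod_{e\ni v}(X_e/\theta)$. Expanding the product gives
\[
Z(z)=\sum_{S\subseteq V}z^{\#S}\theta^{\#\{\text{edges leaving }S\}}.
\]
The theorem of Lee and Yang~\cite{leeyang} puts all zeros on the unit circle, so (Z) holds for every $\bar\beta<1$.

\subsection{Independent sets, matchings and colorings}
Let each edge choose one of its ends $X_e$ uniformly, and let $\psi_v=1+z2^{\deg v}\mathbf 1(X_e=v\text{ for all }e\ni v)$. Then $Z$ is the hard-core partition function $\sum_Iz^{\#I}$, summed over independent sets. Peters and Regts~\cite{petersregts} proved (Z) for all $\bar\beta$ below the uniqueness threshold $(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

Let each nonisolated vertex choose an incident edge $X_v$ uniformly, and let $\psi_{uv}=1+z\deg(u)\deg(v)\mathbf 1(X_u=X_v=uv)$. Then $Z$ is the generating function of matchings. Its zeros are real and at most $-1/(4(\Delta-1))$~\cite{hl}, so (Z) holds for every $\bar\beta$.

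Let the $X_v$ be uniform on $q$ colors, and let $\psi_{uv}=1-z\mathbf 1(X_u=X_v)$. Then $q^{\#V}Z(1)$ is the number of proper colorings. For $q\ge2\Delta$, (Z) holds with $\bar\beta=1$~\cite{lsscolor}.

\subsection{Posterior distributions}
Huber and Schott~\cite{hs} observed that an omnithermal approximation gives the evidence in Besag's Ising model for neighboring plots of land~\cite{besag}, where the likelihood of $\beta$ has $Z(\beta)$ in its denominator. If the prior lives on $[0,\bar\beta]$, then replacing $\ln Z$ by the output polynomial changes the evidence by a factor between $e^{-\epsilon}$ and $e^\epsilon$. The adjacency graph of plots on a map is planar, so the present method applies whenever each plot has a bounded number of neighbors and (Z) holds.

\section{Well-balanced cuts}\label{SEC:balanced}

The next lemma gives many ways of cutting $G$ into small pieces, with no edge cut too often. Families like this are studied under the name of fractional fragility~\cite{dvorak}. The proof applies two standard tools, ball growing~\cite{awerbuch} and multiplicative weights, to the bands of Lemma~\ref{LEM:band}.

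\begin{lem}\label{LEM:cuts}
For every integer $a\ge1$ there is a constant $S$ such that, in time $n(\ln n)^{O(1)}$, one can find $m=O(\ln n)$ edge sets $F_1,\ldots,F_m$ with two properties. Every component of each $G-F_i$ has at most $S$ vertices, and every edge lies in at most $3m/a$ of the sets.
\end{lem}

\begin{proof}
Run the Overflow Algorithm with $4^\alpha<1+1/(2a)$ and with $K$ a large constant. The first step is to find, for any positive edge weights $w$, one cut $F$ with bounded components and $w(F)\le w(E)/a$.

Group the sets $E_j$ by the residue of $j$ modulo $2a$, and put the lightest group in $F$. This costs at most $w(E)/(2a)$. Each remaining component lies in a band of $2a$ levels, so its balls of radius $r\le K$ have at most $C_1^{2a}4^{\alpha r}$ vertices.

Take an end of the heaviest remaining edge, of weight $w^*$, and grow a ball about it in the remaining graph. Stop at the first radius $r\ge1$ at which the edges leaving the ball weigh at most $1/(2a)$ times the edges inside it. If the ball reaches radius $r\le K$, its inside weight is at least $(1+1/(2a))^{r-1}w^*$ and at most $\Delta C_1^{2a}4^{\alpha r}w^*$. So for $K$ large enough it stops before radius $K$. Put the leaving edges in $F$, remove the ball, and repeat until no edges remain. This costs at most another $w(E)/(2a)$, and every component has at most $S=\Delta^{K+1}$ vertices.

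Now start with unit weights and find $m=a\lceil\log_2(2\#E)\rceil$ cuts in turn, doubling the weight of an edge each time it is cut. The final total weight is at most $e^{m/a}\#E$. So no edge is cut more than $\log_2\#E+(m/a)\log_2e\le3m/a$ times.
\end{proof}

\section{Running time for the coefficients}\label{SEC:running}

It is convenient to move the variables onto the edges. A {\em network} on $G$ lets each edge take a color in $\{0,1,\ldots,q\}$, and an edge with nonzero color is {\em active}. Each vertex has a table $f_v$, a function of the colors on its edges, with $f_v(0,\ldots,0)=1$. The values lie in a commutative ring $R$ containing the rationals. Writing $|x|$ for the number of active edges in a coloring $x$, set
\[
Z_G(t)=\sum_xt^{|x|}\prod_{v\in V}f_v(x).
\]

Parts of the network will also be needed. For $U\subseteq V$, let $y$ range over colorings of the edges leaving $U$, and $x$ over colorings of the edges inside $U$. Introduce formal variables $s_{e,c}$ and $\sigma_e$, and define
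\[
\cZ_U=\sum_y\sum_xs^y\sigma^xt^{|x|}\prod_{v\in U}f_v(x,y),\qquad
s^y=\prod_{e:y_e\ne0}s_{e,y_e},\qquad\sigma^x=\prod_{e:x_e\ne0}\sigma_e.
\]
Let $Z_U(y)$ be the coefficient of $s^y$ when every $\sigma_e=1$. The constant term of $\cZ_U$ is $1$, so it has a formal logarithm. The following is a form of the classical linked cluster theorem.

\begin{lem}\label{LEM:linked}
In each monomial of $\ln\cZ_U$, the degree in $t$ equals the total degree in the $\sigma_e$. If this degree is at most $k$, then some walk of length at most $2k$ in $G[U]$ visits every end in $U$ of every edge whose variables occur in the monomial.
\end{lem}

\begin{proof}
The first claim holds for $\cZ_U$ and is preserved by products. For the second, suppose the edges of the monomial split into two nonempty groups with no common end in $U$. Set the variables of all other edges to zero. Then $\cZ_U$ is a product of one polynomial for each group, so its logarithm has no monomial involving both. Hence the ends are connected through the inside edges of the monomial, of which there are at most $k$. Walk around a spanning tree.
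\end{proof}

\begin{thm}\label{THM:coef}
Fix $q$ and $\eta>0$. For any network on an $n$ vertex graph in $\cG$ and any $k\ge\log_2n$, both $\ln Z_G(t)$ and $Z_G(t)$ can be computed modulo $t^{k+1}$ in time $O(n2^{\eta k})$, counting each operation in $R$ as one step.
\end{thm}

\begin{proof}
It is enough to find the logarithm. Three constants will be chosen, in this order: a small $\alpha$, a large $L$, and a large $a$. Put
\[
H=\sum_{i=1}^L\frac1i,\qquad d=\lfloor3k/a\rfloor,\qquad\nu=\lceil2k/H\rceil+d.
\]

\medskip\noindent{\bf Phase I: interpolating between cuts.}
Take $F_1,\ldots,F_m$ from Lemma~\ref{LEM:cuts}. For a new variable $\xi$, let
\[
\theta_e(\xi)=\prod_{i:e\in F_i}(1-\xi/i),
\]
and let $Y(\xi)$ be $\ln\cZ_V$ modulo $t^{k+1}$ with $\sigma_e=\theta_e(\xi)$. The desired output is $Y(0)$. By Lemma~\ref{LEM:linked}, $Y$ has degree at most $3mk/a<m(d+1)$ in $\xi$. So Hermite interpolation recovers $Y$ from its remainders modulo $(\xi-i)^{d+1}$ for $i=1,\ldots,m$.

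To find one remainder, work in the ring $R[\xi]/((\xi-i)^{d+1})$, and absorb each $\theta_e$ into the table at one end of $e$. Then each active edge of $F=F_i$ contributes a factor $\xi-i$. At a cost polynomial in $k$, the problem has been reduced to networks with the following extra property.
\begin{itemize}
\item[$(*)$] The components of $G-F$ have at most $S$ vertices, and every active edge of $F$ contributes its own factor $u$, where $u^{d+1}=0$.
\end{itemize}

\medskip\noindent{\bf Phase II: sweeping through the levels.}
Run the Overflow Algorithm with rate $\alpha$ and depth $K=2k$. From here on all series are taken modulo $t^{k+1}$. For a coloring $y$ of $E_j$, let $\kappa_j(y)$ be the coefficient of $s^y$ in $\ln\cZ_{U_j}$ when every $\sigma_e=1$. For $j=0,1,\ldots$ in turn, the sweep stores all nonzero $\kappa_j(y)$ with $|y|\le k/H$. When $j<0$, the set $U_j$ is empty and $\kappa_j=0$. At the top level $U_j=V$, and $\kappa_j(0)$ is the answer.

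The stored values also give ratios. For $|y|\le k/H$,
\begin{equation}\label{EQN:ratio}
\frac{Z_{U_j}(y)}{Z_{U_j}(0)}=\text{the coefficient of $s^y$ in }\exp\Big(\sum_{y'}\kappa_j(y')s^{y'}\Big),
\end{equation}
where $y'$ runs over the nonzero colorings obtained from $y$ by making some set of edges inactive. This takes $2^{O(|y|)}k^{O(1)}$ operations.

Fix $j$, and suppose that all lower levels are done. For a monomial of $\ln\cZ_{U_j}$, let $c_i$ be its total degree in the $\sigma_e$ with $e\in E_{j-i}$. The sets $E_{j-i}$ are disjoint, so
\[
\sum_{i=1}^Lc_i\le k=\sum_{i=1}^L\frac k{iH}.
\]
Hence there is a first $i\le L$ with $c_i\le k/(iH)$. Call this the {\em type} of the monomial. It suffices to find the contribution of each type to the values $\kappa_j(y)$.

Fix $i$, and let $W=U_j\setminus U_{j-i}$. Three disjoint kinds of edges are {\em marked}: those of $E_j$, those of $E_{j-i}$, and those of $F$ with both ends in $W$. Set $\sigma_e=1$ on the unmarked edges. For each $i'<i$, also multiply the weight of every active edge of $E_{j-i'}$ by a new variable $\rho_{i'}$. These edges lie inside $W$, and the degree in $\rho_{i'}$ records $c_{i'}$.

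Let $\Lambda(y,\mu)$ be the coefficient of $s^y\prod_e\sigma_e^{\mu_e}$ in $\ln\cZ_{U_j}$, where $\mu$ is a multiset of marked edges of the second and third kinds. It is a polynomial in $t$ and the $\rho_{i'}$, with $k^{O(1)}$ terms. To get the contribution of type $i$ to $\kappa_j(y)$, sum $\Lambda(y,\mu)$ over those $\mu$ with at most $k/(iH)$ edges of the second kind, keep the terms whose degree in each $\rho_{i'}$ exceeds $k/(i'H)$, and set the $\rho_{i'}$ to $1$. By $(*)$, $\Lambda(y,\mu)=0$ if $\mu$ has more than $d$ edges of the third kind. So the only pairs $(y,\mu)$ that matter have at most
\begin{equation}\label{EQN:budget}
k/H,\qquad k/(iH),\qquad d
\end{equation}
edges of the three kinds, counted with multiplicity. That is at most $\nu$ edges in all.

{\em Listing the pairs.} Every marked edge has an end in $W$, and for the first kind this end has level $j$. If $\Lambda(y,\mu)\ne0$, then by Lemma~\ref{LEM:linked} a walk of length at most $2k$ in $G[U_j]$ visits all these ends. List the edges of the pair, with repetitions, in the order of their visits. The pair is then determined by the following data.
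\begin{itemize}
\item The start of the walk, the number of edges listed, and the gaps $r_1,r_2,\ldots$ between successive visits. There are at most $n(\nu+1)\binom{2k+\nu}{\nu}$ choices.
\item For each edge, its end in $W$, given the previous end and the gap $r$. By Lemma~\ref{LEM:band} there are at most $C_14^{\alpha r}$ choices for the first kind, and $C_1^i4^{\alpha r}$ for the other kinds.
\item For each edge, its kind, its place among the edges at that end, and its color in $y$ if it is of the first kind. There are at most $3\Delta q$ choices.
\end{itemize}
The gaps sum to at most $2k$. Using (\ref{EQN:budget}), the number of candidates is at most
\begin{equation}\label{EQN:count}
n(\nu+1)\binom{2k+\nu}{\nu}(3\Delta q)^\nu\,2^{4\alpha k}\,C_1^{2k/H+Ld}.
\end{equation}
The point of the harmonic thresholds is visible here: an edge of the second kind costs a factor $C_1^i$, but there are only $k/(iH)$ of them.

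To generate the candidates, first search to depth $2k$ in $G[U_j]$ from every vertex of $W$. This gives each vertex a table of the nearby vertices of $W$ and their distances. By Lemma~\ref{LEM:band} the tables have total size at most $nC_1^L2^{4\alpha k}$, which also bounds the work up to a factor $k^{O(1)}$. Repeated candidates are removed by sorting.

{\em Evaluating one pair.} Fixing the colors $w$ of all marked edges separates the network. So
\begin{equation}\label{EQN:split}
\cZ_{U_j}=\sum_w\mathrm{mon}(w)\,Z_{U_{j-i}}(w)\prod_PZ_P(w).
\end{equation}
Here $\mathrm{mon}(w)$ is the product of the variables carried by the active marked edges, $P$ runs over the components of $G[W]-F$, and $Z_P(w)$ is the weighted sum over colorings of the unmarked edges of $P$. Each $P$ has at most $S$ vertices, so $Z_P(w)$ is found by brute force. The empty pair has
\[
\Lambda(0,0)=\kappa_{j-i}(0)+\sum_P\ln Z_P(0).
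\]
For any other pair, set to zero all variables $s_{e,c}$ and $\sigma_e$ that do not occur in it, and divide (\ref{EQN:split}) by its $w=0$ term, which is $1$ modulo $t$. Neither step changes $\Lambda(y,\mu)$. At most $(q+1)^\nu$ colorings $w$ remain. Each involves at most $2\nu$ nontrivial ratios $Z_P(w)/Z_P(0)$, and one ratio for $U_{j-i}$. The latter is given by (\ref{EQN:ratio}), since $w$ has at most $k/(iH)\le k/H$ active edges in $E_{j-i}$. Finally take the logarithm, keeping only the divisors of $s^y\prod\sigma_e^{\mu_e}$, of which there are at most $2^\nu$. The cost for one pair is $(q+1)^{O(\nu)}k^{O(1)}$, where the constant in $O(\nu)$ is absolute.

{\em Choosing the constants.} There are $O(\ln n)=O(k)$ cuts and levels, and $L$ types. Choose $\alpha=\eta/16$, which fixes $C_1$. Next take $L$ so large that $1/H$ is small, and then $a$ so large that $L/a$ is small. This makes $\nu/k$ and $(2k/H+Ld)/k$ as small as desired, apart from an $O(1/k)$ rounding term. So (\ref{EQN:count}), multiplied by the cost for one pair, can be made at most $n2^{\eta k/2}k^{O(1)}$. The total time is $O(n2^{\eta k})$.
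\end{proof}

\section{Omnithermal approximation}\label{SEC:omnithermal}

The input for (\ref{EQN:initial}) consists of the incidence graph, the laws of the variables, and the factors. It is assumed that the first $k$ Taylor coefficients of a factor, at given values of its variables, can be found in time $k^{O(1)}$. A factor that reads no variable is multiplied in separately.

\begin{thm}\label{THM:main}
Fix $\cG$, $q$, $\bar\beta$, $\delta$, $M$ and $\eta>0$. There is a deterministic algorithm that, given $\epsilon\in(0,1/2)$ and a sum (\ref{EQN:initial}) satisfying {\rm(Z)} and {\rm(E)}, outputs a polynomial $P$ of degree $O(\ln(n/\epsilon))$ such that
\[
\sup_{\beta\in[0,\bar\beta]}|P(\beta)-\ln Z(\beta)|\le\epsilon.
\]
Its running time is $O(n(n/\epsilon)^\eta)$.
\end{thm}

\begin{proof}
Build a network on the incidence graph, with the nonzero colors standing for values of the variables. The table of factor $i$ is $1$ if none of its edges is active, $\psi_i-1$ evaluated at the colors if all are active, and $0$ otherwise. The table of a variable is the probability that it equals the color of each of its active edges. Expanding $\prod_i(1+(\psi_i-1))$ shows that $Z_G(1)=Z(z)$.

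Let $R$ be the ring of power series in $z$ modulo $z^{k+1}$. Each $\psi_i-1$ is divisible by $z$ and accounts for at most $\Delta$ active edges, so over $R$ the polynomial $Z_G(t)$ has degree at most $\Delta k$. Apply Theorem~\ref{THM:coef} to order $\Delta k$. For any fixed $\eta'>0$ and $k\ge\log_2n$, this gives the coefficients $c_1,\ldots,c_k$ of $\ln Z(z)=\sum_{i\ge1}c_iz^i$ in time $O(n2^{\eta'k})$.

The rest is Barvinok's argument. By~\cite[Lemma 2.2.3]{barvinok} there are $\rho>1$ and a polynomial $\phi$, with $\phi(0)=0$ and $\phi(1)=1$, that maps the closed disc $|u|\le\rho$ to points at distance less than $\delta/\bar\beta$ from $[0,1]$. A small perturbation makes its coefficients rational. For $\beta\in[0,\bar\beta]$, condition (Z) makes
\[
g(u)=\ln Z(\beta\phi(u))=\sum_{j\ge1}g_ju^j
\]
analytic on this disc, with real part at most $n\ln M$. Carath\'eodory's inequality gives $|g_j|\le2n\rho^{-j}\ln M$. Therefore
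\[
\Big|\ln Z(\beta)-\sum_{j\le k}g_j\Big|\le\frac{2n\ln M}{\rho^k(\rho-1)},
\]
which is at most $\epsilon$ for a suitable $k=\Theta(\ln(n/\epsilon))$ with $k\ge\log_2n$. Let $\gamma_i$ be the sum of the coefficients of $\phi^i$ of degree at most $k$. Then $\sum_{j\le k}g_j=\sum_{i\le k}\gamma_ic_i\beta^i$, and this is the polynomial $P(\beta)$. Taking $\eta'$ small enough gives the running time.
\end{proof}

No large numbers are hidden in this count. Each coefficient that is computed is a polynomial of degree $k^{O(1)}$ in the table entries, and the only divisions are by integers of size $O(k)$. If the data are rationals with a common denominator, all of $k^{O(1)}$ bits, then every number that occurs has $k^{O(1)}$ bits. The same bound then holds for bit operations.

\subsection{Example: graphs with large shallow clique minors}

Say that a class of bounded degree graphs has {\em large shallow cliques} if, for some constant $c$, one can construct in time $N^{O(1)}$ a graph in the class together with a copy of the complete graph $K_N$ as a minor of depth at most $c\ln N$. For instance, take $N$ binary trees with $N-1$ leaves each, and join every two trees by an edge between leaves. In such a class (E) fails, and the next result shows that Theorem~\ref{THM:main} is unlikely to hold even with a larger power of $n$.

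\begin{thm}\label{THM:hard}
Take a class with large shallow cliques. Suppose there is $c_1$ such that, for every fixed $q$ and $\eta>0$, the conclusion of Theorem~\ref{THM:main} holds with time $O(n^{c_1}\epsilon^{-\eta})$ when the incidence graph is a subdivided graph of the class. Then there is $c_2$ such that, for every $p$, cliques of size $p$ in $N$ vertex graphs can be detected in time $O(N^{c_2})$.
\end{thm}

The conclusion is the nonuniform form of the collapse $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{proof}
By taking $p$ copies of the vertex set, assume the input graph $Q$ has $N$ vertices split into $p\ge3$ independent parts. A {\em covering} is a nonempty subgraph of $Q$ in which every vertex has exactly one neighbor in each other part. A covering has equally many vertices in all parts. So it is either a $p$-clique or has at least $2p$ vertices.

Construct the graph $G$ with its $K_N$ minor. Each vertex of $Q$ then corresponds to a rooted tree of depth at most $c\ln N$ in $G$. For each edge of $Q$, choose one edge of $G$ joining the two trees, and call it a bridge. Label each bridge as used or empty, and label each tree edge with a set of parts. A used bridge delivers to each of its ends the part of its other end. Impose the following rule at each tree vertex. The sets arriving from its children and bridges must be disjoint. Their union must be the label on the edge to its parent or, at a root, must be either empty or the set of all other parts. The nonempty labelings that obey every rule correspond exactly to coverings.

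Give each of these edges an independent uniform label and an independent uniform sign, and let the other edges carry constant variables. If the rule holds at $v$ and some label at $v$ is nonempty, let $g_v$ be the product of the signs on its edges with nonempty labels. Otherwise let $g_v=0$. Set $\psi_v=1+z\gamma_vg_v$, where $\gamma_v=\tau$ at roots, $\gamma_v=\gamma$ elsewhere, and $0<\tau\le\gamma$.

Now $Z(z)$ is a polymer partition function in which a connected vertex set $T$ has weight at most $(|z|\gamma)^{\#T}$ in absolute value. For a small constant $\gamma$ depending only on the degree bound, the criterion of Koteck\'y and Preiss~\cite{kp} gives $Z(z)\ne0$ for $|z|\le2$. So (Z) holds with $\bar\beta=\delta=1$ and $M=2$.

Expand $Z(1)$ over the sets of vertices whose term $\gamma_vg_v$ is chosen. Averaging over signs removes every labeling in which a nonempty label has just one chosen end. Hence $Z(1)-1$ is a sum of positive weights, one for each covering. A clique uses $O(p^2\ln N)$ vertices of $G$, so its weight is at least $\tau^pN^{-C_2}$, where $C_2$ does not depend on $N$ or $\tau$. There are at most $N^{pj}$ coverings with $j$ vertices, each of weight at most $\tau^j$. So when $N^p\tau\le1/2$, the coverings that are not cliques have total weight at most $2(N^p\tau)^{2p}$.

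Take $\tau=N^{-C_3}$, with $C_3$ so large that this total is below $\tau^pN^{-C_2}/10$. Then $\ln Z(1)$ to within $\epsilon=N^{-C_4}$, for a suitable $C_4$ depending on $p$, decides whether a clique exists. Use the assumed algorithm with $\eta=1/C_4$. It takes time $O(n^{c_1}N)$, and $n=N^{O(1)}$ with an exponent independent of $p$.
\end{proof}

\section{Conclusions and further work}\label{SEC:conclusions}

On bounded degree graphs of subexponential expansion, a zero-free partition function can be approximated along its whole cooling schedule in almost linear time, with subpolynomial dependence on the error and with no randomness. The constants are very large: the number $L$ of levels in a band is already exponential in $1/\eta$. So the result concerns complexity, and does not displace sampling in practice.

The two directions do not quite meet. Theorem~\ref{THM:main} assumes that there are no shallow minors of exponential density, while Theorem~\ref{THM:hard} assumes that there are shallow clique minors of exponential size. Classes that lie between these conditions are not settled here. Also, Theorem~\ref{THM:hard} uses a very small $\epsilon$. It does not rule out almost linear time on all bounded degree graphs when $\epsilon$ is a constant, and that question remains open.

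\end{document}
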